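\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\up{\underline{p}}\def\ux{\underline{x}}
\newcommand{\pf}{\noindent{\bf Proof :} }

\begin{document}

\title{Upper bounds for the number of real rational curves\\ in products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :}

We prove that the number of real rational curves of bidegree $(a,b)$ in $\C P^1\times\C P^1$ through $r$ real points and $s$ pairs of conjugate points, $r+2s=n=2a+2b-1$, is $b^{r+s}$ up to a factor $n^{O(b)}$, for every generic position of the points. Up to such a factor, Welschinger's lower bound is thus attained by all configurations, whereas there are $b^{r+2s}$ complex curves. When $b\geq2$, a fixed proportion of the points is non-real and $a/b$ is large enough, it follows that no configuration makes all the curves real. The same holds for a family of classes in the convex $3$-manifold $(\C P^1)^3$.

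\section*{Introduction}

Equip $Y=\C P^1\times\C P^1$ with the real structure $conj\times conj$. A rational curve $u=(f,g):\C P^1\to Y$ has {\it bidegree} $(a,b)$ when $\deg g=a\geq1$ and $\deg f=b\geq1$. Put $n=2a+2b-1$. A generic configuration $\up$ of $n$ points lies on a finite number $N_{a,b}$ of these curves. Suppose that $\up$ consists of $r$ real points and $s$ pairs of conjugate points, and let $R_{a,b}(\up)$ be the number of real curves among them. This number varies with $\up$. Counting each real curve with the sign $(-1)^m$, where $m$ is the number of its isolated real nodes, Welschinger \cite{W1} obtained an invariant $W_{a,b}(s)$, so that
$$|W_{a,b}(s)|\leq R_{a,b}(\up)\leq N_{a,b}.$$
In \cite{W2} he proved the analogous inequalities for convex $3$-manifolds, with an invariant $\chi^d_r$ defined by spinor states, and asked whether the two bounds are sharp. For the upper bound this is a case of Fulton's question on real solutions to enumerative problems, raised for rational plane curves by Sottile \cite{Sot}. To show that this bound is not sharp, one has to control all configurations at once, however degenerate. Our main result does this.

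\begin{theo}\label{intro}
There is an absolute constant $C$ with the following properties.

1) For all $a,b\geq1$ and every generic real configuration $\up$ as above,
$$n^{-Cb}\,b^{r+s}\leq W_{a,b}(s)\leq R_{a,b}(\up)\leq n^{Cb}\,b^{r+s},$$
while $n^{-Cb}\,b^{r+2s}\leq N_{a,b}\leq n^{Cb}\,b^{r+2s}$.

2) The same inequalities hold for rational curves of tridegree $d=(a,b,a+b-1)$ through $n$ points of $(\C P^1)^3$, with $|\chi^d_r|$ in place of $W_{a,b}(s)$.
\end{theo}

\begin{cor}\label{corintro}
Let $b\geq2$. The following hold for every generic real configuration.

1) $R_{a,b}(\up)\leq n^{2Cb}\,W_{a,b}(s)$.

2) $R_{a,b}(\up)<N_{a,b}$ as soon as $s\log b>2Cb\log n$.

3) For $a\geq2b$, with an absolute implied constant,
$$\frac{\log R_{a,b}(\up)}{\log N_{a,b}}=\frac{r+s}{r+2s}+O\Big(\frac ba\log\frac ab\Big).$$
\end{cor}

Thus a pair of conjugate points contributes to the number of real curves only the square root of what two real points contribute. For fixed $b$, the Welschinger invariant gives the number of real curves up to a polynomial factor. The estimates are also uniform in $b$. They apply to all multiples of the classes in an open subcone of the ample cone. Along these rays, the proportion of real curves decays faster than exponentially when, say, half of the points are non-real.

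Note that earlier results on sharpness exhibit special configurations. The upper bound is attained for plane cubics \cite{DK} and for conics in projective spaces \cite{BP}. The lower bound is attained in several cases with at most one real point \cite{W3}, and in even degree in $\C P^3$ \cite{Kol}. The closest statement valid for all configurations is due to Itenberg, Kharlamov and Shustin \cite{IKS}: for real points on a toric Del Pezzo surface, the two bounds are logarithmically equivalent along the multiples of an ample class. We know of no earlier improvement of the bound $N_{a,b}$ that holds for every configuration. Our result does not settle Welschinger's question in full. It does not improve the upper bound when all the points are real or when $a$ is close to $b$, and we do not treat $\C P^2$ or $\C P^3$.

The idea of the proof is as follows. A curve has $b$ sheets over the first factor and each point of $\up$ selects one of them. There are $b^{r+2s}$ selections, of which $b^{r+s}$ are invariant under conjugation. We must show that no selection is shared by many curves. For this we operate simultaneously on curves sharing a selection, and trade their $n$ incidence conditions for $O(b)$ tangency conditions. The resulting spheres are no longer algebraic, but they meet positively. They are therefore holomorphic for a common tame almost complex structure, and their number is at most an invariant of McDuff and Siegel \cite{MS}, which we show to be small.

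The text has four paragraphs. The first bounds numbers of spheres with tangency conditions. The second defines the type of a curve and states the main estimate, which is proved in the third. The last one contains the lower bounds and the passage to dimension three. Throughout, $C$ denotes an absolute constant whose value may change from line to line. Since $N_{a,1}=W_{a,1}(s)=1$, we assume $b\geq2$.

\section{Spheres with tangency conditions}

\subsection{Algebraic curves}\label{generic}

Write $(x,y)$ for the coordinates of $Y$, $p_i=(x_i,y_i)$ and $\ux=\{x_1,\dots,x_n\}$. The configuration $\up$ is {\it generic} when all genus zero stable maps of bidegree $(a,b)$ through $\up$ are irreducible, simple and immersed. They are then regular points of the evaluation map, so that $R_{a,b}$ is locally constant near $\up$. After a small real perturbation we may therefore assume the following. The $x_i$ and $y_i$ are finite and the $x_i$ are distinct. Each curve $u=(f,g)$ through $\up$ is nodal, each $p_i$ has a single preimage $t_i$, and $f$ has $2b-2$ distinct critical values, none of them in $\ux$.

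A {\it system of $k$ constraints} consists of distinct points $q_1,\dots,q_k\in Y$, germs of smooth holomorphic curves $D_j$ at $q_j$, and integers $m_j\geq1$ of sum $n$. Let $J$ be an almost complex structure equal to the standard one $J_0$ near the $q_j$. A {\it solution} is a simple $J$-holomorphic sphere $u$ of bidegree $(a,b)$ with points $t_j\in u^{-1}(q_j)$ at which $u$ meets $D_j$ with multiplicity at least $m_j$. Solutions are considered up to reparametrization.

\begin{lemma}\label{bezout}
Suppose that $J=J_0$, $q_j\in\C^2$ and that $D_j$ is a graph $y=\varphi_j(x)$. There are at most $n^{3(2b+2+k)}$ isolated solutions. In particular, $\log N_{a,b}\leq n^C$.
\end{lemma}

\pf Write $f=P_0/P_1$ and $g=G_0/G_1$, and replace $\varphi_j$ by its Taylor polynomial of degree $m_j-1$. The conditions read $f(t_j)=x(q_j)$ and
$$P_1^{m_j}\big(G_0-\varphi_j(P_0/P_1)\,G_1\big)\equiv0\mod (t-t_j)^{m_j}.$$
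The latter form a system of $n$ linear equations in the $2a+2\leq n$ coefficients of $(G_0,G_1)$. Its entries are polynomials of degree at most $n^2$ in $(P_0,P_1,t_1,\dots,t_k)\in\C^{2b+2+k}$. Let $Z$ be defined by the maximal minors of this system and the equations $P_0(t_j)=x(q_j)P_1(t_j)$. By B\'ezout's inequality, $Z$ has at most $n^{3(2b+2+k)}$ irreducible components.

At a point of $Z$ given by a solution, the kernel of the system is a line. Indeed, for any $(G_0',G_1')$ in it, $G_0G_1'-G_0'G_1$ has $n>2a$ zeros. Hence the nearby points of $Z$ are given by nearby solutions. The parametrizations of an isolated solution thus fill a dense subset of a component of $Z$, and distinct solutions give distinct components. The last assertion is the case $k=n$. $\square$

\subsection{Pseudo-holomorphic curves}

Let $\omega$ be a product of positive area forms on $Y$. We use the following theorem of McDuff and Siegel, see \S2.3 of \cite{MS}, in the case of one branch at each point.

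\begin{theo}\label{MS}
For generic $\omega$-tame $J$ equal to $J_0$ near the $q_j$, the solutions are regular and finite in number. Their signed count does not depend on $J$, on the points $q_j$ or on the germs $D_j$. $\square$
\end{theo}

\begin{prop}\label{compare}
For every system of $k$ constraints and every $\omega$-tame $J$ equal to $J_0$ near the $q_j$, there are at most $n^{3(2b+2+k)}$ immersed solutions.
\end{prop}

\pf Given a solution $u$, let ${\cal F}\subset u^*TY$ be the sheaf of sections which vanish at each $t_j$ and whose component normal to $D_j$ vanishes there to order $m_j$. It has rank two and degree $n+1-\sum(m_j+1)=1-k$. Consider the morphism
$$du:T\C P^1\big(-\textstyle\sum t_j\big)\to{\cal F}.\eqno(*)$$
If $(*)$ vanishes nowhere, its cokernel is a line bundle of degree $-1$. Every real linear Cauchy-Riemann operator on such a bundle is invertible \cite{Gro,HLS}. So $u$ is regular, and it counts positively since its normal operator is homotopic to a complex linear one through isomorphisms. If $(*)$ vanishes somewhere, the torsion of the cokernel contributes to the kernel of the linearized problem \cite{IS}, and $u$ is not regular. Hence all regular solutions count positively. Immersed solutions are regular and so persist for a nearby generic $J$. Their number is therefore at most the invariant of Theorem \ref{MS}.

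To bound this invariant, let $\Gamma\subset Y$ be a smooth curve of bidegree $(2,2)$. Choose very general points $q_j\in\Gamma$ and take $D_j=\Gamma$. No curve of $Y$ then cuts on $\Gamma$ a divisor supported by $\{q_1,\dots,q_k\}$. Let $u_\nu$ be solutions for generic structures $J_\nu\to J_0$ equal to $J_0$ on a fixed neighborhood of the $q_j$. The image cycle of a Gromov limit does not contain the elliptic curve $\Gamma$, and meets it at $q_j$ with multiplicity at least $m_j$. It thus cuts on $\Gamma$ a divisor $\sum m_jq_j+q_0$, where $q_0$ differs from the $q_j$. Every component of this cycle must contain $q_0$, so the cycle is reduced and irreducible. The limit has no constant component either, since the $q_j$ are distinct. It is therefore a solution for $J_0$.

It remains to see that every solution $u$ for $J_0$ is regular, for the invariant is then their number and Lemma \ref{bezout} applies. We have $u^*\Gamma=\sum m_jt_j+t_0$, with $t_0$ distinct from the $t_j$ as above. Thus $(*)$ does not vanish at $t_0,\dots,t_k$. Since the $q_j$ are general, generic smoothness provides a family $u_\tau$ with $u_0=u$ and the same contacts with $\Gamma$, in which $q_1$ moves with non-zero speed and $q_2,\dots,q_k$ are fixed. Let $\Omega$ be a meromorphic $2$-form on $Y$ with divisor $-\Gamma$. The $1$-form $\Omega(\partial_\tau u_\tau|_{\tau=0},du)$ has at most simple poles at $t_0,\dots,t_k$, and its residues are non-zero multiples of the speeds of the $q_j$. So it has exactly two poles, $t_0$ and $t_1$, and hence no zero. It follows that $du$ does not vanish outside $u^{-1}(\Gamma)$. $\square$

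\begin{lemma}\label{makeJ}
Consider finitely many smooth immersions $(f,G):\C P^1\to Y$ with $f$ holomorphic and non-constant, whose union has finitely many multiple points. Let $\Pi\subset Y$ be a finite set which contains the images of the critical points of the maps $f$, and near which all branches are holomorphic. Suppose that the multiple points outside $\Pi$ are transverse positive double points. Then these immersions are holomorphic for a structure $J$ equal to $J_0$ near $\Pi$ and tamed by a product form.
\end{lemma}

\pf We look for $J(\xi,v)=(i\xi,\nu\xi+jv)$, where $j$ is a positively oriented complex structure on the vertical bundle and $\nu i+j\nu=0$. Near $\Pi$, take $J_0$. At a double point of two graphs $G_1,G_2$ outside $\Pi$, the map $\phi=G_2-G_1$ is an orientation preserving local diffeomorphism. The chart $(x,\phi^{-1}(y-G_1(x)))$ makes both graphs holomorphic, and we pull back $J_0$ by it. Extend $j$ to $Y$, which is possible since it takes values in contractible spaces. Along the remaining embedded graphs, $\nu$ is prescribed by $\nu=dG\circ i-j\circ dG$. Extend it by a partition of unity. The resulting $J$ is tamed by a product form for which the first factor has large enough area. $\square$

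\section{Main results}

\subsection{Enclosures of the critical values}

Put $\eta=1/(100b)$. Let $E\subset\C P^1$ be a disjoint union of closed round discs and of closed annuli bounded by concentric circles. The {\it collar} of a boundary circle $|x-x_0|=R$ is the annulus
$$x=x_0+Re^{\pm\zeta},\qquad\zeta=\rho+i\theta,\quad0<\rho<\eta,$$
the sign being chosen so that it lies on the side opposite to $E$. We call $E$ an {\it enclosure} when it has at most $2b$ components, contains at most $2b$ points of $\ux$, and its collars are disjoint from each other, from $E$ and from $\ux$. The annuli may be arbitrarily long. This is what makes the next lemma uniform in $\ux$.

\begin{lemma}\label{enclosure}
There is a family of at most $n^{Cb}$ enclosures such that every set $B$ of $2b-2$ points of $\C P^1$ lies in the interior of one of them.
\end{lemma}

\pf Let $\ell(x)$ be the distance from $x$ to $\ux$. For each non-empty $I\subset\ux$, choose $x_I\in I$ and put
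$${\cal A}_Q(I)=\{x\in\C P^1\ |\ Q\,{\rm diam}(I)\leq|x-x_I|\leq{\rm dist}(I,\ux\setminus I)/Q\}.$$
This is a disc when $I$ is a point or $I=\ux$. A finite point $x\in{\cal A}_4(I)$ determines $I$ by $I=\{x_j\,|\,|x-x_j|\leq2\ell(x)\}$, so the sets ${\cal A}_4(I)$ are disjoint. At most $n^2$ of them are non-empty, since $I$ is then cut out of $\ux$ by a disc centered at $x_I$. They meet $\ux$ only when $I$ is a point, and only at that point.

For one of the values $Q=8e^{4j\eta}<9$, $0\leq j\leq2b-2$, the set $B$ avoids ${\cal A}_{Qe^{-2\eta}}(I)\setminus{\cal A}_{Qe^{2\eta}}(I)$ for all $I$. We put in $E$ those ${\cal A}_Q(I)$ which meet $B$.

Let $w$ be a remaining point of $B$. The disc $U_w$ of center $w$ and radius $\eta\ell(w)/2$ avoids $\ux$ and all the ${\cal A}_{Qe^{-\eta}}(I)$. Let $x_i$ be nearest to $w$. Some distance $\delta=|x_i-x_j|$ lies between $\ell(w)/100$ and $100\ell(w)$. Otherwise, $w$ would belong to ${\cal A}_9(I)$ for $I=\{x_j\,|\,|x_j-x_i|<\ell(w)/100\}$. Put $\epsilon=10^{-6}b^{-2}$ and choose a disc of radius $\epsilon\delta$, centered on the lattice $x_i+\epsilon\delta\,\Z[\sqrt{-1}]$, with $w$ in its interior. At most $n^C$ discs can arise in this way.

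We now merge these discs, as in H.~Cartan's lemma. Whenever two of them meet after dilation by $e^\eta$ about their centers, replace them by the smallest disc containing the two dilated discs. A final disc has radius at most $e^{2b\eta}<2$ times the sum of the radii of the initial discs merged into it. This is at most $400b\epsilon\ell(w)$ for one of the corresponding points $w$, so the final disc and its collar lie in $U_w$. Adding the final discs to $E$, we get an enclosure. Once an order of merging is fixed, it is determined by $Q$ and by at most $2b$ sets $I$ or initial discs. $\square$

\subsection{The type of a curve}

For each curve $u=(f,g)$ through $\up$, choose an enclosure $E$ in this family whose interior contains the critical values of $f$. Let $\Sigma\subset\C P^1$ be the complement of those components of $f^{-1}(E)$ which contain a critical point. The {\it type} of $u$ consists of $E$ and of the isomorphism class of $f:\Sigma\to\C P^1$, marked by those $t_i$ which lie in $\Sigma$.

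By the Riemann-Hurwitz formula, a removed component with $l\geq1$ critical points has at most $l+2\leq3l$ boundary circles. Hence $\Sigma$ has at most $6b$ ends, and at most $6b$ components.

\begin{lemma}\label{types}
The curves through $\up$ have at most $n^{Cb}b^{r+2s}$ types, and the real ones at most $n^{Cb}b^{r+s}$.
\end{lemma}

\pf Fix $E$. Let $O$ be the interior of $E\cap conj(E)$ deprived of $\ux$. The critical values of a real curve with enclosure $E$ form a $conj$-invariant subset of $O$. The sets $O\cap\R P^1$ and $O\cap\{{\rm Im}\,x>0\}$ have at most $Cn^2$ components. Two invariant subsets with the same number of points in each of these are related by an equivariant isotopy supported in $O$. Thus there are at most $n^{Cb}$ model subsets $B_0$, such that the critical values of any of our curves are carried to one of them by such an isotopy $(\phi_\tau)_{\tau\in[0,1]}$.

Replacing $f$ by $\phi_1\circ f$ does not change the type, because the isotopy lifts to $\Sigma$ and the lift fixes the $t_i$. Now there are at most $b^{4b}$ simply branched coverings of degree $b$ with branch locus $B_0$. On each of them $conj$ has at most $b$ lifts. Given the lift, there are at most $b^{r+s}$ equivariant ways of choosing the $t_i$ over the $x_i$. The same argument without the real structure gives the first assertion. $\square$

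\subsection{Statement of the results}

The main estimate does not involve the real structure.

\begin{theo}\label{main}
At most $n^{Cb}$ curves through $\up$ have any given type.
\end{theo}

The upper bounds in the first part of Theorem \ref{intro} follow from Theorem \ref{main} and Lemma \ref{types}. The lower bounds follow from Proposition \ref{lower} and from $N_{a,b}\geq W_{a,b}(0)$. The second part follows from Proposition \ref{three}. Parts 1) and 2) of Corollary \ref{corintro} are then immediate. Part 3) follows from $b\log n\leq b\,(1+\log_2(n/b))\log b$, since $2a/b\leq n/b\leq3a/b$.

\begin{rem}\rm
The upper bound remains valid for arbitrary real configurations, even with coinciding points, if one counts simple immersed real curves with distinct marked points. Indeed, these are regular points of the evaluation map and persist under real perturbation. Letting $b$ points coincide, one gets the bound $n^{Cb}b^{r+s}$ for real rational plane curves of degree $a\geq b$ with a fixed real point of multiplicity $a-b$, through $r$ generic real points and $s$ generic pairs, $r+2s=2a+b-1$.
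\end{rem}

\section{Proof of Theorem \ref{main}}

Let $S$ be the set of curves of a given type. We identify their surfaces $\Sigma$. Each $u\in S$ then gives a meromorphic function $g_u$ on $\Sigma$, and $g_u(t_i)=y_i$ at marked points $t_i\in\Sigma$ which do not depend on $u$.

A {\it sheet} over a collar is one of the $b$ lifts to $\Sigma$ of the covering of this collar by the strip $0<\rho<\eta$. The translation by $2\pi i$ permutes the sheets, and each orbit forms an annulus in $\Sigma$. This annulus and its sheets are called {\it terminal} when the annulus is an end of $\Sigma$. For a function $F$ on $\Sigma$ and a sheet $\alpha$, we write $F_\alpha(\zeta)$ for the induced function on the strip and $F_\alpha[\rho]$ for the {\it loop} $\theta\mapsto F_\alpha(\rho+i\theta)$. For $\gamma=(u,\alpha)$, put $g_\gamma=(g_u)_\alpha$. All the constructions below are equivariant under the translation by $2\pi i$, so that they take place on $\Sigma$.

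\subsection{Choice of a subfamily}

\begin{lemma}\label{bloch}
Let $\Delta$ be a nowhere vanishing holomorphic function on a disc of radius $R$, which takes each value at most $e$ times. Then $|\Delta'/\Delta|\leq Ce/R$ at the center.
\end{lemma}

\pf By Bloch's theorem, the image of $\log\Delta$ contains a disc whose radius is at least an absolute multiple of $R|\Delta'/\Delta|$, evaluated at the center. This disc cannot contain $e+1$ points congruent modulo $2\pi i$. $\square$

\begin{lemma}\label{subfamily}
There exist $S'\subset S$ with $\#S'\geq\#S/2$, numbers $\eta/4<\rho_0<\rho_1<\eta/2$, a number $L$ and an integer $K$ with $b^2L\leq K\leq n^C$, and a sequence $A_m=A_0e^{mK(\rho_1-\rho_0)}$, $m\in\Z$, $A_0>0$, such that the following hold over every collar for the curves of $S'$.

i) The functions $g_\gamma$ have no pole in $\rho_0\leq\rho\leq\rho_1$.

ii) Put $d(\gamma,\gamma')=\sup|g_\gamma[\rho_0]-g_{\gamma'}[\rho_0]|$. For $\gamma\neq\gamma'$, on both lines $\rho=\rho_0$ and $\rho=\rho_1$,
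$$0<e^{-L}d(\gamma,\gamma')\leq|g_\gamma-g_{\gamma'}|\leq e^Ld(\gamma,\gamma').$$

iii) No distance $d(\gamma,\gamma')$ belongs to an interval $[A_me^{-2L},A_me^{2L}]$.

Moreover, $L/b$ can be taken larger than any prescribed absolute constant.
\end{lemma}

\pf Divide $[\eta/4,\eta/2]$ into $8a$ equal closed intervals. A curve has at most $a$ poles, and the $\rho$-coordinate of a pole lies in at most two intervals. So one interval is free of poles, over all collars, for at least three quarters of the curves. We keep these curves.

Let $\gamma\neq\gamma'$. The two corresponding sheets have a least common period $2\pi ie$ with $e\leq b^2$. The quotient of the strip by this period embeds in a component of the normalized fiber product of the two curves over $\C P^1$. On this component, $g_\gamma$ and $g_{\gamma'}$ have degree at most $ab$, and $\Delta=g_\gamma-g_{\gamma'}$ is non-zero of degree at most $2ab$. Hence the set $Z$ of zeros of $\Delta$ and poles of $g_\gamma,g_{\gamma'}$ has at most $4ab$ points per period. By Lemma \ref{bloch},
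$$|\Delta'/\Delta|\leq Cn^2/\min(\eta,{\rm dist}(\zeta,Z))\qquad\text{for }\eta/4\leq\rho\leq\eta/2.$$
By Lemma \ref{bezout}, there are at most $\exp(n^C)$ such sets $Z$. So we can choose $\rho_0$ and $\rho_1$ in the first and last thirds of our interval, and $\theta_0\in[0,1]$, such that the lines $\rho=\rho_0$, $\rho=\rho_1$ and $\theta=\theta_0$ stay at distance at least $\exp(-n^C)$ from all of them. Integrating $\Delta'/\Delta$ along these lines, we see that $\log|\Delta|$ oscillates by at most $n^C$ on the union of the first two. This gives i) and ii) with $L\leq n^C$, and we may increase $L$.

For iii) we use a ball growing argument familiar in metric Ramsey theory, compare \cite{MN}. Take the least integer $K$ such that $P=K(\rho_1-\rho_0)\geq100b^2L\log_2(b\#S)$. Then $b^2L\leq K\leq n^C$. Let $V_\gamma(t)$ be the number of $\gamma'$ with $d(\gamma,\gamma')\leq e^t$. This function increases from $1$ to at most $b\#S$, so that
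$$\int_\R\log_2\frac{V_\gamma(t+3L)}{V_\gamma(t-3L)}\,dt\leq6L\log_2(b\#S).$$
Choose $\log A_0$ uniformly at random in $[0,P]$. Call $\gamma$ bad if the ratio under the logarithm is at least $2$ for some $t=\log A_m$. This happens with probability at most $6/(100b^2)$. A curve has at most $4b^2$ sheets over all the collars. Hence, for some $A_0$, less than a quarter of the remaining curves have a bad sheet. We remove them and obtain $S'$.

Suppose that $d(\gamma,\gamma')\in[A_me^{-2L},A_me^{2L}]$. The balls of radius $A_me^{-3L}$ around $\gamma$ and $\gamma'$ are disjoint, and both lie in the ball of radius $A_me^{3L}$ around either point. So the center of the one with fewer elements is bad. $\square$

\subsection{Separation of the sheets}

We use the language of braids with positive crossings, as in \cite{Ore}. A {\it system of loops} is a finite family of loops whose graphs are disjoint. A {\it cobordism} between two systems is a homotopy, with time $\tau$, whose graphs over the $(\tau,\theta)$-plane meet only at transverse positive double points. Isotopies are cobordisms. Cobordisms can be concatenated, and reparametrized by increasing functions of $\tau$. We shall use the following observation.

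\medskip
(P) {\it Suppose that in a homotopy between two systems, the graphs meet at isolated points, near which their differences are holomorphic in $\tau+i\theta$. Then adding small generic constants to the branches near these points turns it into a cobordism.}
\medskip

Fix a collar and number its terminal annuli so that their degrees satisfy $e_1\leq e_2\leq\cdots$. On the $j$-th one, choose a coordinate $z$ with $z^{e_j}=e^\zeta$ and put $\sigma=4^jz$. For distinct terminal sheets, $1/b\leq|\sigma_\alpha-\sigma_\beta|\leq4^{b+1}$. Taking $L\geq20b$, we thus have
$$e^{-L/2}\leq|\sigma_\alpha-\sigma_\beta|\leq e^{L/2}.$$

The next proposition pulls the terminal sheets apart, for all the curves of $S'$ at once. The distances $d(\gamma,\gamma')$ may range over arbitrarily many scales, and the point is that the twisting $K$ does not depend on them.

\begin{prop}\label{slide}
There exists $M$ such that for all large $A$, there is a cobordism bounded by $M+A\sup|\sigma|$ from the system $(g_\gamma[\rho_0])$ to the system $(g_\gamma[\rho_1]+Ae^{iK\theta}\sigma_\alpha[\rho_1])$. Here $\gamma=(u,\alpha)$, with $u\in S'$ and $\alpha$ terminal.
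\end{prop}

\pf Write $\gamma\sim_m\gamma'$ when $d(\gamma,\gamma')<A_me^{-2L}$. By iii), this is an equivalence relation, and it is invariant under the translation by $2\pi i$. Let $g^m_\gamma$ be the average of the $g_{\gamma'}$ over the class of $\gamma$. From i), ii), iii) and the maximum principle, we get
\begin{align}
|g_\gamma-g_{\gamma'}|&\leq A_me^{-L}&&\text{for }\rho_0\leq\rho\leq\rho_1,\text{ if }\gamma\sim_m\gamma',\label{near}\\
|g^m_\gamma-g^m_{\gamma'}|&\geq A_m(e^L-2e^{-L})&&\text{for }\rho\in\{\rho_0,\rho_1\},\text{ if }\gamma\not\sim_m\gamma'.\label{far}
\end{align}
For $0<\lambda\leq1$ and $\rho_0\leq\rho\leq\rho_1$, consider the loops
$${\cal B}_m(\lambda,\rho):\qquad g^m_\gamma[\rho_0]+\lambda(g_\gamma-g^m_\gamma)[\rho_1]+A_me^{iK\theta}\sigma_\alpha[\rho].$$
They form a system. Indeed, the middle term is at most $A_me^{-L}$ by (\ref{near}). Let $\gamma=(u,\alpha)$ and $\gamma'=(v,\beta)$ be distinct. If $\gamma\not\sim_m\gamma'$, the difference of the first terms dominates by (\ref{far}). If $\gamma\sim_m\gamma'$ and $\alpha\neq\beta$, the first terms agree and the difference of the third ones dominates. If $\gamma\sim_m\gamma'$ and $\alpha=\beta$, the difference is $\lambda(g_\gamma-g_{\gamma'})[\rho_1]$, which does not vanish. For fixed $m$, all these systems are therefore isotopic.

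To pass from $m$ to $m+1$, put, for $\rho_0\leq\rho\leq\rho_1$,
$$\Phi_\gamma(\zeta)=g^{m+1}_\gamma(\rho_0+i\theta)+(g^m_\gamma-g^{m+1}_\gamma)(\zeta)+A_me^{K(\zeta-\rho_0)}\sigma_\alpha(\zeta).$$
This function only depends on $\alpha$ and on the $\sim_m$ class of $\gamma$. The homotopy
$$\Phi_\gamma(\zeta)+\lambda(g_\gamma-g^m_\gamma)(\rho_1+i\theta)\eqno(**)$$
starts at ${\cal B}_m(\lambda,\rho_0)$. Denote by ${\cal B}'(\lambda)$ its end, so that ${\cal B}'(1)={\cal B}_{m+1}(1,\rho_1)$. This is a system for every $0<\lambda\leq1$. The first two cases above apply with $m+1$ in place of $m$, because the middle term $(1-\lambda)g^m_\gamma+\lambda g_\gamma-g^{m+1}_\gamma$ is at most $A_{m+1}e^{-L}$. In the remaining case, $\gamma\sim_{m+1}\gamma'$ and $\alpha=\beta$. If $\gamma\not\sim_m\gamma'$, the difference is within $2A_me^{-L}$ of $(g^m_\gamma-g^m_{\gamma'})[\rho_1]$ and (\ref{far}) applies. Otherwise it is again $\lambda(g_\gamma-g_{\gamma'})[\rho_1]$.

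Index the functions $\Phi$ by the pairs formed of a sheet and a $\sim_m$ class. The same estimates with $\lambda=0$ show that their graphs are disjoint at both ends. They also show that $\Phi_\gamma-\Phi_{\gamma'}$ vanishes nowhere when $\gamma\not\sim_{m+1}\gamma'$. When $\gamma\sim_{m+1}\gamma'$, this difference is holomorphic. By (P), a small perturbation makes the functions $\Phi$ a cobordism. Then $(**)$ is a cobordism for small $\lambda$, since transverse positive double points persist and two graphs with the same $\Phi$ stay disjoint. We have thus obtained a cobordism from ${\cal B}_m(1,\rho_0)$ to ${\cal B}_{m+1}(1,\rho_0)$.

For $m\ll0$ the classes are points, and letting the coefficient $A_m$ decrease to $0$ is an isotopy from ${\cal B}_m(1,\rho_0)$ to $(g_\gamma[\rho_0])$. For $m\gg0$ there is a single class, and a common translation takes ${\cal B}_m(1,\rho_1)$ to $(g_\gamma[\rho_1]+A_me^{iK\theta}\sigma_\alpha[\rho_1])$. Increasing the coefficient $A_m$ to $A$ is a last isotopy, and it is the only step which depends on $A$. $\square$

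\medskip
Let $\Sigma'$ be the compact surface obtained by removing from $\Sigma$ the part $\rho<\rho_1$ of each terminal annulus. Choose $\rho_2>\rho_1$ so close to $\rho_1$ that the functions $g_\gamma$ of the curves of $S'$ are finite and take pairwise distinct values over the {\it bands} $\rho_1\leq\rho\leq\rho_2$. View $\Sigma$ in the domain of one of our curves, and let $c:\Sigma\to\C^*$ be a coordinate of this domain whose zero and pole lie outside $\Sigma$. The function $c$ is injective, so it separates all the sheets. We now connect it to the twisted loops of Proposition \ref{slide}.

\begin{lemma}\label{lemmah}
For $\epsilon>0$ small enough, there is a smooth map $h:\Sigma'\to\C P^1$ such that:

a) $h=\epsilon e^{iK\theta}\sigma$ on $\partial\Sigma'$, and $h=c$ except over the bands.

b) $h$ has one pole in each terminal annulus and no other. It is holomorphic near this pole, whose order is $2e_jK$. The poles lie over distinct points.

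c) The multiple points of $(f,h):\Sigma'\to Y$ are transverse positive double points.
\end{lemma}

\pf Fix a collar. The functions $c_\alpha$ and $c_\alpha-c_\beta$ have no zero, and have degree at most $2b$ on the fiber product. By Lemma \ref{bloch}, their logarithmic derivatives are at most $Cb^2$ on $\rho=\rho_1$. Recall that $K\geq b^2L$ with $L$ large. We build a cobordism of $b$ loops in three steps, during which the non-terminal loops stay equal to $c_\beta[\rho_1]$.

In the first step, the terminal loops are $e^{\tau+iK\theta}\sigma_\alpha[\rho_1]$, where $\tau$ increases from $\log\epsilon$ to a large value. A crossing is a solution of $e^{\tau+iK\theta}=\Psi(\theta)$, where $\Psi=c_\beta[\rho_1]/\sigma_\alpha[\rho_1]$. It is transverse and positive, since the Jacobian of $\tau+iK\theta-\log\Psi$ is $K-{\rm Im}(\Psi'/\Psi)>0$.

For the second step, choose numbers $z_j$ of modulus one such that the $z_j^{e_j}$ are distinct. On the $j$-th terminal annulus put
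$$F=4^jz^{e_jK+1}(1-z/z_j)^{-2e_jK}.$$
The formulas for $F$ and $\sigma$ make sense for all $\zeta=\tau+i\theta$, $\tau\in\R$. We have $F\sim e^{K\zeta}\sigma$ as $\tau\to-\infty$, and $F\sim e^{-K\zeta}\sigma^*$ as $\tau\to+\infty$, where $\sigma^*=z_j^{2e_jK}\sigma$. For $|\tau|$ large, the ratio of two of the $\sigma_\alpha$, or of two of the $\sigma^*_\alpha$, is either a root of unity different from $1$ or of modulus outside $]1/4,4[$. Hence the loops $F_\alpha[\tau]$ then form a system isotopic to that of their leading terms. Moreover, the loops $\sigma_\alpha[\tau]$ form a system for all $\tau\leq\rho_1$, because $4^je^{\tau/e_j}$ then increases with $j$. Multiply all terminal loops by a common positive function of time, constant near $\tau=0$ and large enough to keep them away from the other loops. By (P), we obtain a cobordism from the end of the first step to a large positive multiple of $(e^{-iK\theta}\sigma^*_\alpha[\tau_1])$, for some large $\tau_1$. It has one pole in each annulus.

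In the third step, the loops are $c_\alpha[\rho_1]+e^{-\tau-iK\theta}\sigma^*_\alpha[\tau_1]$, with $\sigma^*_\alpha=0$ for non-terminal sheets. For $\tau\ll0$ this system is isotopic to the end of the second step, and for $\tau\gg0$ it is isotopic to $(c_\alpha[\rho_2])$. A crossing is a solution of $e^{-\tau-iK\theta}=\Psi(\theta)$, where now $\Psi=(c_\beta-c_\alpha)[\rho_1]/(\sigma^*_\alpha-\sigma^*_\beta)[\tau_1]$. Again $|\Psi'/\Psi|\leq Cb^2$, and the Jacobian is $K+{\rm Im}(\Psi'/\Psi)>0$.

A small perturbation removes possible triple points. It remains to reparametrize time by $\rho\in[\rho_1,\rho_2]$, using an increasing function which is a translation near the time of the poles. $\square$

\subsection{Proof of Theorem \ref{main}}

Fix $\epsilon$ and $h$ as in Lemma \ref{lemmah}, with $2\epsilon\sup|\sigma|<\min_{\Sigma'}|c|$. Let $T\subset\C P^1$ be the finite set made of $\ux$ and of the $x$-coordinates of the poles, of the vertical tangencies and of the multiple points of the union of the curves of $S'$. It avoids the bands.

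In each component of $\Sigma'$ which contains marked points, say $n_l$ of them, choose an interior point $w_l$. We take the $f(w_l)$ distinct, outside $T$ and outside the bands. Choose smooth maps $\psi:\Sigma'\to\C$ and $\mu:\Sigma'\to\C P^1$ such that:

- $\psi=0$ and $\mu=1$ near $\partial\Sigma'$, and $\psi=y_i$ near $t_i$.

- $\mu$ has a simple pole at each $t_i$, a zero of order $n_l$ at $w_l$, and no other zero or pole.

- $\psi$ and $\mu$ are holomorphic near $f^{-1}(T)$, near the $w_l$ and near the poles of $h$.

\noindent To obtain $\mu$, take a disc in the component containing $w_l$ and the marked points. The function $(c-c(w_l))^{n_l}/\prod(c-c(t_i))$ has winding number zero along its boundary, so that it can be deformed to $1$ there.

Let $\Lambda$ be large. For $u=(f,g)\in S'$, define $G_u$ on the domain of $u$ as follows. On $\Sigma'$,
$$G_u=\Lambda h+\mu\,(g_u-\psi).$$
On the part $\rho_0\leq\rho\leq\rho_1$ of the terminal annuli, $G_u$ is given by Proposition \ref{slide} with $A=\Lambda\epsilon$. Elsewhere, $G_u=g$. These definitions agree along the circles $\rho=\rho_0$ and $\rho=\rho_1$. The graphs are disjoint there, and we smooth the corners. The maps $(f,G_u)$ are immersions, since they coincide with $u$ near the critical points of $f$. Let us examine how two of their branches can meet.

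1) Suppose that both branches come from the same point of $\Sigma'$. Since $G_u-G_v=\mu(g_u-g_v)$, they meet only over $T$, at a point $w_l$ or at a pole of $h$. There, they are holomorphic and distinct.

2) Suppose that they come from distinct points of $\Sigma'$ over a band. There, $G_u/\Lambda-h$ tends to zero in $C^1$ norm as $\Lambda\to\infty$. So they meet only near the double points of $(f,h)$, transversely and positively. By 1), no third branch passes through such a point.

3) Suppose that they come from distinct points which are not over a band, at least one of them in $\Sigma'$. On the compact surface $\Sigma'$, the modulus of $c$ is bounded from below, and so is the difference of its values at two distinct points of a fiber of $f$. By the choice of $\epsilon$, the cobordism of Proposition \ref{slide} is bounded by $M+\frac\Lambda2\min_{\Sigma'}|c|$. Hence, for large $\Lambda$, the branches can meet only very close to a pole of the original curves. They are holomorphic and distinct there.

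4) If neither comes from $\Sigma'$, either both are unchanged, or they meet at a transverse positive double point given by Proposition \ref{slide}.

The spheres $(f,G_u)$, $u\in S'$, are thus simple and distinct. The poles of $G_u$ are those of $g$ and those of $h$. Hence these spheres have bidegree $(a',b)$ with
$$a'=a+\sum2e_jK\leq a+8b^2K\leq n^C,$$
the sum being taken over all terminal annuli. They satisfy the following constraints, which do not depend on $u$.

- At $w_l$, they meet the graph of $\Lambda c$ with multiplicity at least $n_l$.

- At a pole of $h$, they meet the graph of $\Lambda h$ with multiplicity at least $4e_jK$, since
$$\frac1{G_u}-\frac1{\Lambda h}=-\frac{\mu(g_u-\psi)}{\Lambda h\,G_u}.$$

- They pass through those $p_i$ for which $t_i\notin\Sigma$.

\noindent These are $k\leq6b+6b+2b$ constraints at distinct points, near which all branches are holomorphic. Their multiplicities add up to $n+\sum4e_jK=2a'+2b-1$. By Lemma \ref{makeJ}, our spheres are immersed solutions of this system of constraints for one tame structure $J$. Proposition \ref{compare} gives
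$$\#S\leq2\,\#S'\leq2\,(2a'+2b-1)^{3(16b+2)}\leq n^{Cb}.\quad\square$$

\section{A study of the invariants $W_{a,b}$ and $\chi^d_r$}

\subsection{Lower bounds}

We use Theorem 3.9 of Brugall\'e and Mikhalkin \cite{BM}. For a rectangle, a genus zero floor diagram is a weighted oriented tree with $b$ vertices, $a$ incoming and $a$ outgoing unbounded edges of weight one, and zero divergence at each vertex. A marking numbers its $n$ vertices and edges increasingly along the orientation. Call the sets $\{2j,2j+1\}\subset\{1,\dots,n\}$ {\it couples}. The last $s$ couples are called {\it pairs} and the other $r$ marks are called {\it real}. The theorem expresses $W_{a,b}(s)$ as a sum of multiplicities over the isomorphism classes of marked diagrams. Signs only come from vertices of odd divergence, so here all multiplicities are non-negative. The multiplicity is one when all weights are one and each pair marks either an edge and an adjacent vertex, or two unbounded edges with the same direction and the same vertex.

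\begin{prop}\label{lower}
$W_{a,b}(s)\geq n^{-15b}\,b^{r+s}$.
\end{prop}

\pf This is clear for $a=1$, where $W_{1,b}(s)=1$. Let $a\geq2$. Take an oriented path with vertices $v_1,\dots,v_b$, which begins and ends with an unbounded edge, and mark it by $a,\dots,a+2b$. We attach to it incoming edges marked $1,\dots,a-1$ and outgoing edges marked $a+2b+1,\dots,n$, each vertex receiving as many of one kind as of the other. All weights are one.

If $a$ is even, attach $1$ and $a+2b+1$ to $v_b$. If $a$ is odd, attach $1$, $a-1$, $n-1$ and $n$ to $v_1$. So far at most $2b+5$ marks have been used, and every couple among them satisfies the condition above. There remain $\lfloor a/2\rfloor-1$ couples of each kind. For each kind, attach the successive couples to $v_1,v_2,\dots$ cyclically. This gives a marked diagram of multiplicity one.

For each kind, we may now redistribute these pairs among the vertices, and independently these real marks, keeping their numbers at each vertex. The resulting marked diagrams are distinct and have multiplicity one. Their number is a product of four multinomial coefficients, each having $b$ parts which differ by at most two. Such a coefficient with total $m<n$ is at least $b^mn^{-2b}$. Indeed, the largest coefficient is at least $b^mn^{-b}$, and ours is obtained from it by at most $b$ unit moves, each costing a factor at most $n$. The four totals add up to at least $r+s-2b-5$, which gives the result. $\square$

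\subsection{The convex $3$-manifold $(\C P^1)^3$}

Let $X=Y\times\C P^1$ with its product real structure, and let $d$ be the class of the curves $(f,g,g')$ where $(f,g)$ has bidegree $(a,b)$ and $\deg g'=a+b-1$. Then $c_1(X)d=2n$, so these curves are counted through $n$ points. Fix a spin structure on the torus $\R X$ and let $\chi^d_r$ be the invariant of \cite{W2}.

\begin{prop}\label{three}
Consider a general real configuration of $n$ points of $X$, with projection $\up$ to $Y$. The projection is a bijection from the rational curves of class $d$ through it to the rational curves of bidegree $(a,b)$ through $\up$, under which real curves correspond to real curves. Moreover, $|\chi^d_r|=W_{a,b}(s)$.
\end{prop}

\pf Since $n=2(a+b-1)+1$, exactly one rational function $g'$ of degree $a+b-1$ takes prescribed general values at $t_1,\dots,t_n$. By uniqueness, it is real when $(f,g)$ is. This proves the first assertion.

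The normal bundle of $(f,g,g')$ is an extension of the normal bundle of $(f,g)$ by $(g')^*T\C P^1$, and both have degree $n-1$. As $n$ is odd, the spinor state of \S2.2 of \cite{W2} can be computed with the subbundle $(g')^*T\C P^1$. The associated loop of frames is homotopic to the one given by the tangent vector of the real part of $(f,g)$ and the direction of the third factor. For the spin structure defined by the product trivialization, the spinor state is therefore $(-1)^{\rm rot}$, where ${\rm rot}$ is the rotation number of this real part in the torus $\R Y$.

Modulo two, the sum of ${\rm rot}$ and of the number of crossings of an immersed circle only depends on its class in $H_1(\R Y;\Z/2\Z)$, see \cite{Joh}. Here this class is determined by $(a,b)$. The number of crossings plus the number $m$ of isolated real nodes has the parity of the total number $(a-1)(b-1)$ of nodes. Hence the spinor state is $(-1)^m$ up to a sign which does not depend on the curve. Another spin structure only changes this sign, since the class of the real part in $H_1(\R X;\Z/2\Z)$ is determined by $d$. $\square$

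\medskip
As in \S\ref{generic}, the number of real curves is locally constant on the generic real configurations of $X$. This completes the proof of Theorem \ref{intro}.

\end{document}
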